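\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NC}{{\lceil\mathcal{N}\rceil}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
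\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta_\ell}
\newcommand{\LR}{\longrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A Short Proof of the Cohen--Thorne Formula for $D_\ell$-Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Thorne wrote the Dirichlet series counting $D_\ell$-extensions of a number field $k$ with given quadratic resolvent $K$ as an explicit finite sum of Euler products. We give a short proof of their formula, valid for every odd prime $\ell$ and every quadratic extension $K/k$. The extensions are counted by id\`ele class characters of $K$, and one application of orthogonality on the Selmer group of $K$ produces the Euler products. Roots of unity are adjoined only afterwards, to put the answer in its original form.
\end{abstract}
\maketitle

\section{Introduction}

Once the quadratic resolvent is fixed, cubic fields can be counted exactly: Cohen and Morra \cite{CM} showed that their generating series is a finite sum of Euler products. Cohen and Thorne \cite{CT} extended this from $S_3$ to the dihedral group $D_\ell$ of order $2\ell$, where $\ell$ is any odd prime. Our purpose is to give a simpler proof of their theorem.

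Fix a quadratic extension $K/k$ of number fields. Let $\calF_\ell(K)$ be the set of $k$-isomorphism classes of degree $\ell$ extensions $L/k$ whose Galois closure $N$ has group $D_\ell$ and contains $K$. By a theorem of Martinet (see \cite[Section 10.1]{Coh}), the conductor of $N/K$ is $f(L)\Z_K$ for an ideal $f(L)$ of $k$. With $\N$ denoting the absolute norm on $k$, the series in question is
$$\Phi_\ell(K,s)=\frac1{\ell-1}+\sum_{L\in\calF_\ell(K)}\frac1{\N(f(L))^s}\qquad(\Re s>1)\;.$$

The main result of \cite{CT} is the evaluation of this series in their Theorem 6.1, together with its specialization to $k=\Q$, their Theorem 7.3. We prove these as Theorems \ref{thm:main} and \ref{thm:Q} below. The hypothesis $[k(\ze):k]=\ell-1$ made in \cite{CT}, where $\ze$ is a primitive $\ell$th root of unity, will not be needed.

In \cite{CT} the Euler products are indexed by ray class characters of $K_z=K(\ze)$, for several moduli. We index them instead by elements of the \emph{Selmer group} of $K$ itself,
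$$S=\{u\in K^*/K^{*\ell}:\ \ell\mid v_\p(u)\text{ for every prime ideal $\p$ of $K$}\}\;.$$
For example, if $k=\Q$, $\ell\ge5$, and $K$ has discriminant $D$, we obtain
\begin{equation}\label{eq:intro}
\Phi_\ell(K,s)=\frac{\ell^{\,r_2(K)-1}}{\ell-1}\sum_{u\in S}\left(1+\frac{\lambda_u(\ell)}{\ell^{js}}\right)\prod_{\substack{p\equiv\leg Dp\ (\mathrm{mod}\ \ell)\\ p\ne\ell}}\left(1+\frac{\lambda_u(p)}{p^s}\right)\;.
\end{equation}
Here $r_2$ is the number of complex places, $j=1$ if $\ell\mid D$ and $j=2$ otherwise, and $\lambda_u(p)$ is $\ell-1$ if $u$ is an $\ell$th power in $K\otimes\Q_p$ and $-1$ if it is not.

The general identity of this type is Theorem \ref{thm:selmer}, whose proof takes less than a page. The formula of Cohen and Thorne is the same identity with the factors above $\ell$ multiplied out, and with $u$ replaced by the character of $K_z(\sqrt[\ell]{u})/K_z$.

\medskip

The proof in \cite{CT} describes each $L$ by a Kummer generator in $K_z$, and that generator by $\ell-1$ ideals and a Selmer class of $K_z$. Recovering $f(L)$ from these data takes the conductor theorem of Cohen, Diaz y Diaz, and Olivier \cite{CDO}, with its congruences from higher ramification theory. Summing over the data takes Herbrand's theorem on units, further index computations from \cite{CDO}, and a division into three cases. None of these steps occurs here, because we describe $L$ by a character, whose conductor can be read off directly. We use the main theorems of class field theory, Dirichlet's unit theorem, and two textbook facts about local units. The final change of indexing also uses Hecke's classical theorem on Kummer extensions of prime degree.

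The ingredients have a long history. Hasse \cite{Has} for $\ell=3$, and Mayer \cite{May1,May2} for all $\ell$, counted the dihedral fields over $\Q$ of a single conductor by class field theory over $K$, and $S$ is central in Mayer's formulas. Kl\"uners \cite{Klu} obtained upper bounds along similar lines. The device of detecting global characters by averaging over a finite group of global elements comes from the enumeration of abelian extensions; see Wright \cite{Wri}, Wood \cite{Woo}, and Frei, Loughran, and Newton \cite{FLN}. For $k=\Q$, the duality between $S$ and ray class groups of $K_z$ is in \cite[Section 3]{CRST} and in \cite[Section 8]{CT}, where Lenstra's help is acknowledged. There it serves to interpret the formula after it has been proved.

The closest general method is the Poisson summation formula of Alberts and O'Dorney \cite{AO} for the first cohomology of a finite Galois module; see also O'Dorney \cite[Section 3]{OD} for the local theory of modules of prime order. Theorem \ref{thm:selmer} may be viewed as the case of $\Z/\ell\Z$ twisted by the character of $K/k$. Their formula rests on local Tate duality, the Poitou--Tate sequence, and the Greenberg--Wiles formula. In our proof the elementary exact sequence \eqref{eq:seq} takes the place of all three.

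\medskip

Section \ref{sec:cft} contains the counting argument, and Section \ref{sec:local} evaluates the resulting local factors. Section \ref{sec:gb} expresses the ray class characters of \cite{CT} in terms of $S$. The main theorem follows in Section \ref{sec:main}, and the case $k=\Q$ in Section \ref{sec:Q}. No result of \cite{CT} is used in the proofs.

\section{Class Field Theory and the Dirichlet Series}\label{sec:cft}

\subsection{Notation}
Let $\tau$ generate $\Gal(K/k)$. For an abelian group $A$ put $\ov A=A/A^\ell$. If $\tau$ acts on $A$, we let $A^\pm$ be the $(\pm1)$-eigenspace of $\tau$ \emph{on $\ov A$}. Since $\ell$ is odd, $\ov A=A^+\times A^-$, and taking minus parts is exact on groups of exponent $\ell$. Characters of $A^-$ are the same as characters $\psi$ of $A$ with $\psi^\ell=1$ and $\psi\circ\tau=\psi^{-1}$. All characters are assumed continuous.

\begin{lemma}\label{lem:alg}
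\begin{enumerate}
\item If a finite group $\Delta$ of order prime to $\ell$ acts on $A$, then the natural map $\ov{A^\Delta}\to(\ov A)^\Delta$ is an isomorphism.
\item If $A$ is finite and $\tau$ acts on it, then $|A^-|=|A[\ell]^-|$.
\end{enumerate}
\end{lemma}

\begin{proof} In (1), composing with the norm in either order gives the $|\Delta|$th power map, which is bijective. The two groups in (2) are the cokernel and the kernel of the $\ell$th power map on the part of the Sylow $\ell$-subgroup of $A$ inverted by $\tau$.
\end{proof}

Throughout, $p$ is a prime ideal of $k$, $\p$ is a prime of $K$ above it, and $\gP$ is the product of all such $\p$. We extend $\N$ to ideals of $K$ as $\N_{K/\Q}^{1/2}$, and put $q_p=\N(\gP)=\N(p)^{1/e(\p/p)}$. Let $K_p=K\otimes_kk_p$, let $U_p=U_p^{(0)}$ be the unit group of its ring of integers, and let $U_p^{(n)}$ consist of the units congruent to $1$ modulo $\gP^n$. Finally let $E=\Z_K^*$.

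\begin{definition} Let $V_p^n$ be the minus part of the image of $U_p^{(n)}$ in $\ov{K_p^*}$. Thus $V_p^0=U_p^-$, and $S^-$ maps to $V_p^0$. For $n\ge0$ and $u\in S^-$ put
$$h_p(n)=[V_p^0:V_p^n]=\bigl|(U_p/U_p^{(n)})^-\bigr|\;,\qquad
H_p(u,n)=\begin{cases}h_p(n)&\text{if $u\in V_p^n$,}\\0&\text{otherwise.}\end{cases}$$
The condition $u\in V_p^n$ says that $u$ is an $\ell$th power modulo $\gP^n$.
\end{definition}

\subsection{The count}

\begin{theorem}\label{thm:selmer} For $\Re s>1$ we have
$$\Phi_\ell(K,s)=\frac1{(\ell-1)|E^-|}\sum_{u\in S^-}\prod_pL_p(u,s)\;,\qquad
L_p(u,s)=1+\sum_{n\ge1}\frac{H_p(u,n)-H_p(u,n-1)}{q_p^{ns}}\;.$$
\end{theorem}

\begin{proof} Let $C$ be the id\`ele class group of $K$. A character $\psi$ of $C$ of order $\ell$ cuts out a cyclic extension $N/K$ of degree $\ell$ with the same conductor, and each such $N$ arises $\ell-1$ times. The Artin map is Galois equivariant, so $\psi\circ\tau=\psi^{-1}$ if and only if $N/k$ is Galois with group $D_\ell$. In that case $N$ is the Galois closure of exactly one $L\in\calF_\ell(K)$.

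For a character $\psi$ of $C^-$, let $\psi_p$ be the induced character of $V_p^0$, and let $c(\psi_p)$ be the least $n\ge0$ such that $\psi_p$ is trivial on $V_p^n$. The conductor of $\psi$ is stable under $\tau$, so it equals $\prod_p\gP^{c(\psi_p)}$. Hence
\begin{equation}\label{eq:chars}
(\ell-1)\Phi_\ell(K,s)=\sum_{\psi\in\widehat{C^-}}\ \prod_pq_p^{-c(\psi_p)s}\;,
\end{equation}
where the trivial character accounts for the term $1/(\ell-1)$.

We must find how often each family $(\psi_p)$ occurs. The sequence
\begin{equation}\label{eq:seq}
S\LR\prod_p\ov{U_p}\LR\ov C\LR\ov{\Cl(K)}\LR1
\end{equation}
is exact. Indeed, $\Cl(K)$ is the quotient of $C$ by the unit id\`eles and the archimedean id\`eles, and the latter are $\ell$th powers because $\ell$ is odd. Also, a unit id\`ele is trivial in $\ov C$ exactly when it is an element of $K^*$ times the $\ell$th power of an id\`ele, which means that it comes from $S$.

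Take minus parts in \eqref{eq:seq}. A family of characters $\psi_p$ of the groups $V_p^0$, almost all trivial, comes from $|\Cl(K)^-|$ characters of $C^-$ if $\prod_p\psi_p$ is trivial on $S^-$, and from none otherwise. (The extensions are continuous, since the unit and archimedean id\`eles generate an open subgroup.) Sending $u$ to the class of the $\ell$th root of the ideal $u\Z_K$ gives an exact sequence $1\to\ov E\to S\to\Cl(K)[\ell]\to1$, so $|S^-|=|E^-|\,|\Cl(K)^-|$ by Lemma \ref{lem:alg}(2). By orthogonality, the family $(\psi_p)$ therefore occurs
$$\frac1{|E^-|}\sum_{u\in S^-}\prod_p\psi_p(u)$$
times, and \eqref{eq:chars} becomes
$$(\ell-1)\Phi_\ell(K,s)=\frac1{|E^-|}\sum_{u\in S^-}\prod_p\ \sum_{\psi_p\in\widehat{V_p^0}}\psi_p(u)\,q_p^{-c(\psi_p)s}\;.$$
Everything converges absolutely for $\Re s>1$, since $q_p=\N(p)$ and $|V_p^0|\le\ell^2$ for almost all $p$. The $\psi_p$ with $c(\psi_p)\le n$ are the characters of $V_p^0/V_p^n$, so their values at $u$ add up to $H_p(u,n)$. Thus the inner sum is $L_p(u,s)$.
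\end{proof}

\section{Computation of the Local Factors}\label{sec:local}

For each $p$ we write
$$e=e(\p)=v_\p(\ell)\;,\qquad m=\frac{\ell e}{\ell-1}\;,\qquad t=\lceil m\rceil\;,\qquad x=q_p^{-s}\;,$$
adding a subscript $p$ when necessary. So $t=0$ if $p\nmid\ell$, and $t\ge2$ if $p\mid\ell$. Put $d_p=[k_p:\Q_\ell]$ if $p\mid\ell$, and $d_p=0$ otherwise.

\begin{definition}\label{def:D} Let $\delta_p=1$ if $K_\p=k_p(\ze)$, and $\delta_p=0$ otherwise. Let $\calD$ (resp., $\calD_\ell$) be the set of $p\nmid\ell$ (resp., $p\mid\ell$) with $\delta_p=1$. Likewise let $\delta=1$ if $K=k(\ze)$ and $\delta=0$ otherwise, and put $RU(K)=r_2(K)-r_2(k)-\delta$.
\end{definition}

We need two standard facts about the unit group $U$ of a nonarchimedean local field $F$ of characteristic $0$, with normalized valuation $v$. Write $\mu_\ell(F)$ for its group of $\ell$th roots of unity. First, $|\ov U|$ equals $|\mu_\ell(F)|\,\ell^{[F:\Q_\ell]}$ if $v(\ell)>0$, and $|\mu_\ell(F)|$ otherwise \cite[II.5.8]{Neu}. Second, $1+y$ is an $\ell$th power whenever $v(y)>\ell v(\ell)/(\ell-1)$; see \cite[XIV, \S4]{Ser}, or use Hensel's lemma if $v(\ell)=0$.

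\begin{lemma}\label{lem:sizes}
\begin{enumerate}
\item We have $|E^-|=\ell^{[k:\Q]-RU(K)}$.
\item We have $|V_p^0|=\ell^{d_p+\delta_p}$, and $V_p^n$ is trivial for $n>m$.
\item If $p\mid\ell$ and $1\le n\le t$, then $h_p(n)=\N(p)^\nu$, where $\nu$ is the number of integers $i$ with $n/\ell\le i<n$, only odd $i$ being counted if $p$ ramifies in $K$. In particular $h_p(1)=1$ and $h_p(t)=\ell^{d_p}$.
\end{enumerate}
\end{lemma}

\begin{proof} (1). By Lemma \ref{lem:alg}(1) we have $|E^-|=|\ov{\Z_K^*}|/|\ov{\Z_k^*}|$. By Dirichlet's theorem the two unit ranks differ by $[k:\Q]-r_2(K)+r_2(k)$, and the torsion contributes $|\mu_\ell(K)|/|\mu_\ell(k)|=\ell^\delta$.

(2). In the same way, the first fact gives $|V_p^0|=\ell^{d_p}|\mu_\ell(K_p)|/|\mu_\ell(k_p)|$. The last quotient is $\ell$ if $p$ splits and $\ze\in k_p$, or if $p$ does not split and $\ze\in K_\p\setminus k_p$, and it is $1$ otherwise. So it equals $\ell^{\delta_p}$. The other assertion is the second fact.

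(3). Let $y\in K_\p$ have valuation $i\ge1$. Then $(1+y)^\ell-1$ is $y^\ell$ plus terms of valuation at least $e+i$. Its valuation is therefore $\ell i$ if $\ell i<m$, and at least $t$ if $\ell i\ge m$. As $n\le t$, the $\ell$-torsion of $U_p/U_p^{(n)}$ is $U_p^{(\lceil n/\ell\rceil)}/U_p^{(n)}$. By Lemma \ref{lem:alg}(2),
$$h_p(n)=\prod_{n/\ell\le i<n}\bigl|(\gP^i/\gP^{i+1})^-\bigr|\;.$$
If $p$ is unramified in $K$, then $\gP^i/\gP^{i+1}\simeq\Z_K/p\Z_K$, whose minus part has order $\N(p)$. If $p$ is ramified, then $\gP^i/\gP^{i+1}$ has order $\N(p)$ and $\tau$ acts on it by $(-1)^i$. This proves the formula. For $n=t$ the index $i$ takes $\lceil m\rceil-\lceil m/\ell\rceil=e$ consecutive values, so $\nu=e/e(\p/p)=v_p(\ell)$ and $h_p(t)=\ell^{d_p}$.
\end{proof}

For $u\in S^-$ we set
$$\om_u(p)=\begin{cases}
0&\text{if $\delta_p=0$,}\\
\ell-1&\text{if $\delta_p=1$ and $u\in K_\p^{*\ell}$,}\\
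-1&\text{if $\delta_p=1$ and $u\notin K_\p^{*\ell}$.}\end{cases}$$
Since $\tau u=u^{-1}$, this does not depend on the choice of $\p$.

\begin{proposition}\label{prop:local} If $p\nmid\ell$, then $L_p(u,s)=1+\om_u(p)\N(p)^{-s}$. If $p\mid\ell$, then
\begin{equation}\label{eq:local}
L_p(u,s)=1-x^2+\sum_{2\le n<t}H_p(u,n)(x^n-x^{n+1})+H_p(u,t)\bigl(x^t+\om_u(p)x^{t+1}\bigr)\;,
\end{equation}
and $\om_u(p)=0$ unless $m\in\Z$.
\end{proposition}

\begin{proof} For every $p$, Lemma \ref{lem:sizes} shows that $V_p^t$ has order $\ell^{\delta_p}$ and that $V_p^{t+1}$ is trivial. Hence
$$H_p(u,t+1)-H_p(u,t)=\om_u(p)H_p(u,t)\;,$$
and all later terms of $L_p(u,s)$ vanish. The first formula follows, because $t=0$ and primes of $\calD$ are unramified in $K$. For \eqref{eq:local}, sum by parts, using $H_p(u,0)=H_p(u,1)=1$. If $m\notin\Z$ then $t>m$, so $V_p^t$ is trivial and $\delta_p=0$.
\end{proof}

This completes the evaluation of $\Phi_\ell(K,s)$. It remains to rewrite the answer in the notation of \cite{CT}.

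\section{Study of the Groups $G_\gb$}\label{sec:gb}

Let $K_z=K(\ze)$ and $G=\Gal(K_z/k)$. Let $\eps:G\to\{\pm1\}$ be the character of $K/k$, and let $\kappa:G\to\F_\ell^*$ be given by $g\ze=\ze^{\kappa(g)}$. As $G$ is abelian of exponent dividing $\ell-1$, any $\F_\ell[G]$-module $A$ is a direct sum of eigenspaces. We write $A[T]$ for the $\eps\kappa$-eigenspace, and extend its characters to $A$ trivially on the other eigenspaces. We let $\p_z$ be a prime of $K_z$ above $\p$, and put $e_z=e(\p_z/\p)$. Note that $e_zm=\ell\,v_{\p_z}(1-\ze)$ is an integer.

\begin{definition} Let $\calB$ be the set of formal products $\gb=\prod_{p\mid\ell}\gP^{b_p}$ with $0\le b_p\le m_p$ and $b_p\in\Z\cup\{m_p\}$. Let $\gb_z$ be the ideal of $K_z$ with exponent $e_zb_p$ at each $\p_z\mid p$, and put
$$Z_\gb=(\Z_{K_z}/\gb_z)^*\;,\qquad G_\gb=\ov{\Cl_{\gb_z}(K_z)}[T]\;,$$
where $\Cl_{\gb_z}(K_z)$ is the ray class group. To an exponent $b=b_p$ we attach the integer
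$$n(b)=\begin{cases}t&\text{if $b=0$,}\\ \lfloor m-b\rfloor+1&\text{if $b>0$.}\end{cases}$$
\end{definition}

Let $F$ be either $K_z$, with $C_F$ its id\`ele class group, or the product of local fields $K_z\otimes_kk_p$, with $C_F=F^*$. For $u\in F^*$ and $y\in C_F$ put
$$\chi_u(y)=\sigma_y(\sqrt[\ell]u)/\sqrt[\ell]u\;,$$
where $\sigma_y$ is the Artin symbol; in the second case we multiply these values over the factors of $F$. By Kummer theory and class field theory, $u\mapsto\chi_u$ is an isomorphism from $\ov{F^*}$ onto the character group of $\ov{C_F}$, and $\chi_{gu}(gy)=\chi_u(y)^{\kappa(g)}$ for $g\in G$. Thus $\chi_u$ is a character of $\ov{C_F}[T]$ exactly when $u$ lies in the $\eps$-eigenspace of $\ov{F^*}$. By Lemma \ref{lem:alg}(1) with $\Delta=\Gal(K_z/K)$,
\begin{equation}\label{eq:dual}
\text{$u\mapsto\chi_u$ identifies $(K^*)^-$, resp.\ $(K_p^*)^-$, with the character group of $\ov{C_F}[T]$.}
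\end{equation}

The conductor of $\chi_u$ is given by Hecke's theorem \cite[Theorem 10.2.9]{Coh}. We state it locally, and for the conductor in place of the discriminant, which is its $(\ell-1)$st power.

\begin{theorem}[Hecke]\label{thm:hecke} Let $u\ne0$ lie in the completion of $K_z$ at $\p_z$, and let $c$ be the conductor exponent of the extension generated by $\sqrt[\ell]u$.
\begin{enumerate}
\item If $\p_z\nmid\ell$, then $c=0$ if and only if $\ell\mid v_{\p_z}(u)$.
\item If $\p_z\mid\ell$, let $a$ be the largest integer in $[1,e_zm]$ such that $u$ is an $\ell$th power times an element of $1+\p_z^a$, or $a=0$ if there is none. Then $c=0$ if $a=e_zm$, and $c=e_zm+1-a$ otherwise.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cond} Let $p\mid\ell$, $b=b_p$, and $u\in(K_p^*)^-$. Then $\chi_u$ has conductor exponent at most $e_zb$ at every $\p_z\mid p$ if and only if $u\in V_p^{n(b)}$.
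\end{lemma}

\begin{proof} Put $j=e_zm$ if $b=0$, and $j=e_z(m-b)+1$ otherwise, so that $\lceil j/e_z\rceil=n(b)$. By Hecke's theorem, the condition at $\p_z$ says that $u\in1+\p_z^j$ up to $\ell$th powers in the completion of $K_z$. This certainly holds if $u\in1+\p^{n(b)}$ up to $\ell$th powers in $K_\p$. The converse follows by taking the norm to $K_\p$, since the local degree is prime to $\ell$ and $(1+\p_z^j)\cap K_\p=1+\p^{n(b)}$.
\end{proof}

\begin{proposition}\label{prop:gb} Let $\gb\in\calB$.
\begin{enumerate}
\item The map $u\mapsto\chi_u$ is a bijection from $\{u\in S^-: u\in V_p^{n(b_p)}\text{ for all }p\mid\ell\}$ to $\widehat{G_\gb}$. For such $u$ and $\p_z\nmid\gb_z$, we have $\chi_u(\p_z)=1$ if and only if $u\in K_\p^{*\ell}$.
\item We have $|\ov{Z_\gb}[T]|=\ell^{[k:\Q]}\big/\prod_{p\mid\ell}h_p(n(b_p))$.
\end{enumerate}
\end{proposition}

\begin{proof} (1). By \eqref{eq:dual}, $\widehat{G_\gb}$ consists of the $\chi_u$ with $u\in(K^*)^-$ and conductor dividing $\gb_z$. Away from $\ell$ this condition says that $\ell\mid v_\p(u)$, by Theorem \ref{thm:hecke}(1) and because $\ell\nmid e_z$. Above $\ell$ it is given by Lemma \ref{lem:cond}. Next, $\chi_u(\p_z)=1$ means that $\p_z$ splits completely in $K_z(\sqrt[\ell]u)$, that is, that $u$ is an $\ell$th power in the completion at $\p_z$. By Lemma \ref{lem:alg}(1) this is equivalent to $u\in K_\p^{*\ell}$.

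(2). For $p\mid\ell$ let $F=K_z\otimes_kk_p$. Let $W_p$ and $W_p'$ be the images in $\ov{F^*}$ of the integral units and of the units congruent to $1$ modulo $\gb_z$. Then $\ov{Z_\gb}=\prod_{p\mid\ell}W_p/W_p'$. By Lemma \ref{lem:cond}, the annihilators of $W_p[T]$ and $W_p'[T]$ under \eqref{eq:dual} are $V_p^t$ and $V_p^{n(b_p)}$. Hence $(W_p/W_p')[T]$ has order $h_p(t)/h_p(n(b_p))$. Finally $\prod_{p\mid\ell}h_p(t)=\ell^{[k:\Q]}$ by Lemma \ref{lem:sizes}(3).
\end{proof}

\section{Final Form of the Dirichlet Series}\label{sec:main}

We recall the remaining notation of \cite{CT}. Note that $m\in\Z$ if and only if $(\ell-1)\mid e$.

\begin{definition} Let $r(e)$ be the representative of $e$ modulo $\ell-1$ in $[1,\ell-1]$, and let $\gd_\ell=\prod_{p\in\calD_\ell}p$. For $\gb\in\calB$ put
$$\NC(\gb)=\prod_{p\mid\ell}q_p^{\lceil b_p\rceil}\;,\qquad
\gr^e(\gb)=\prod_{\substack{p\mid\ell\\ b_p=0,\ m_p\in\Z}}\gP\;,\qquad
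P(\gb,s)=\prod_{p\mid\ell}Q_p(b_p)\;.$$
Here $Q_p(0)=1$, and for $b>0$ we set, according as $m\notin\Z$ or $m\in\Z$,
$$Q_p(b)=\begin{cases}1-x&\text{if $1\le b\le t-2$,}\\ -x&\text{if $b=t-1$,}\\ 1&\text{if $b=m$,}\end{cases}
\qquad\text{or}\qquad
Q_p(b)=\begin{cases}x&\text{if $b=1$,}\\ x-x^2&\text{if $2\le b\le m-1$,}\\ 1-x^2&\text{if $b=m$.}\end{cases}$$
For $\chi\in\widehat{G_\gb}$ and $\p_z\nmid\gb_z$, let $\om_\chi(p)=\ell-1$ if $\chi(\p_z)=1$, and $\om_\chi(p)=-1$ otherwise.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 6.1]{CT}}]\label{thm:main} For every odd prime $\ell$ and every quadratic extension $K/k$ of number fields,
\begin{align*}
\Phi_\ell(K,s)={}&\frac{\ell^{RU(K)}}{(\ell-1)\,\ell^{\frac{\ell}{\ell-1}[k:\Q]s}}\prod_{\p\mid\ell}\N(\p)^{-\frac{\ell-1-r(e(\p))}{\ell-1}s}\\
&\cdot\sum_{\substack{\gb\in\calB\\ \gr^e(\gb)\mid\gd_\ell}}\left(\frac{\NC(\gb)}{\N(\gr^e(\gb))}\right)^s\frac{P(\gb,s)}{|(Z_\gb/Z_\gb^\ell)[T]|}\sum_{\chi\in\widehat{G_\gb}}F(\gb,\chi,s)\;,
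\end{align*}
where
$$F(\gb,\chi,s)=\prod_{p\,:\ \gP\mid\gr^e(\gb)}\om_\chi(p)\ \prod_{p\in\calD}\left(1+\frac{\om_\chi(p)}{\N(p)^s}\right)\;.$$
\end{theorem}

\begin{proof} We transform the right-hand side. Since $t=m+(\ell-1-r(e))/(\ell-1)$ and $\prod_{p\mid\ell}q_p^{e_p}=\ell^{[k:\Q]}$, its first line equals $\frac{\ell^{RU(K)}}{\ell-1}\prod_{p\mid\ell}x_p^{t_p}$.

Write $\chi=\chi_u$ as in Proposition \ref{prop:gb}(1). Then $\om_\chi(p)=\om_u(p)$ for all $p$ occurring in $F(\gb,\chi,s)$. After this substitution we may drop the condition $\gr^e(\gb)\mid\gd_\ell$, since any new term contains a factor $\om_u(p)=0$. By both parts of Proposition \ref{prop:gb}, for any $u\in S^-$ the quantity
$$\ell^{-[k:\Q]}\prod_{p\mid\ell}H_p(u,n(b_p))$$
equals $1/|\ov{Z_\gb}[T]|$ if $\chi_u\in\widehat{G_\gb}$, and $0$ otherwise. So we may sum over all $u\in S^-$, and for fixed $u$ the sum over $\gb$ factors over the primes above $\ell$. By Lemma \ref{lem:sizes}(1) and Proposition \ref{prop:local}, the right-hand side becomes
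$$\frac1{(\ell-1)|E^-|}\sum_{u\in S^-}\ \prod_{p\nmid\ell}L_p(u,s)\ \prod_{p\mid\ell}\Bigl(\sum_bw(b)\,H_p(u,n(b))\Bigr)\;,$$
where $w(b)=x^{t-\lceil b\rceil}Q_p(b)$, with an extra factor $\om_u(p)x$ when $b=0$ and $m\in\Z$. The values are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\multicolumn{3}{c}{m\notin\Z}\\ \hline
b&n=n(b)&w(b)\\ \hline
m&1&1\\
t-1&1&-x^2\\
1\le b\le t-2&t-b&x^n-x^{n+1}\\
0&t&x^t\\ \hline
\end{array}
\qquad
\begin{array}{|c|c|c|}
\multicolumn{3}{c}{m\in\Z}\\ \hline
b&n=n(b)&w(b)\\ \hline
m&1&1-x^2\\
2\le b\le t-1&t+1-b&x^n-x^{n+1}\\
1&t&x^t\\
0&t&\om_u(p)x^{t+1}\\ \hline
\end{array}$$
As $H_p(u,1)=1$, in either case the sum over $b$ is exactly \eqref{eq:local}. The result now follows from Theorem \ref{thm:selmer}.
\end{proof}

\begin{remark} In \cite{CT}, where $[k(\ze):k]=\ell-1$, three of the symbols above are defined case by case, the \emph{special case} being $K=k\bigl(\sqrt{(-1)^{(\ell-1)/2}\ell}\bigr)\subset k(\ze)$. Those definitions agree with ours.
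\begin{enumerate}
\item The subset $T$ of $\F_\ell[G]$ used there consists of the elements $g-\eps\kappa(g)$ for $g$ in a set of generators of $G$. So the submodule killed by $T$ is the $\eps\kappa$-eigenspace.
\item The set $\calD\cup\calD_\ell$ is defined there by asking that the primes above $p$ split completely in $K_z/K$ and in $K_z/k(\ze)$, which says that $K_\p=k_p(\ze)$. In the special case with $\ell\equiv1\pmod4$ it is also required that $p$ split in $K$. This is automatic, as the decomposition group then has order at most $2$ and hence fixes $\sqrt\ell$.
\item Outside the special case $\delta=0$, so $RU(K)=r_2(K)-r_2(k)$. In the special case our $RU(K)$ is $r_2(k)$ if $\ell\equiv1\pmod4$, is $r_1(k)+r_2(k)$ if $3<\ell\equiv3\pmod4$, and is $r_1(k)+r_2(k)-1$ if $\ell=3$, with $r_1$ the number of real places. These are the values given in \cite[Lemma 5.2]{CT} and the note after it.
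\end{enumerate}
\end{remark}

\section{Specialization to $k=\Q$}\label{sec:Q}

Let $k=\Q$, let $K$ have discriminant $D$, and assume that $\ell\ge5$. Then $RU(K)=r_2(K)$. A prime $p\ne\ell$ lies in $\calD$ when it is split and $p\equiv1\pmod\ell$, or inert and $p\equiv-1\pmod\ell$; that is, when $p\equiv\leg Dp\pmod\ell$. At $p=\ell$ we have $m\notin\Z$, and
$$(t,x)=(2,\ell^{-s})\ \text{ if $\ell\nmid D$}\;,\qquad (t,x)=(3,\ell^{-s/2})\ \text{ if $\ell\mid D$}\;.$$
In both cases $\delta_\ell=0$, and Lemma \ref{lem:sizes} gives $h_\ell(1)=1$ and $h_\ell(n)=\ell=|V_\ell^0|$ for $n\ge2$.

It follows that $L_\ell(u,s)=1+\lambda_u(\ell)x^2$, in the notation of the introduction. Moreover $S^-=S$: an element of $S^+$ is represented by a rational number all of whose valuations are divisible by $\ell$, and such a number is an $\ell$th power. Thus Theorem \ref{thm:selmer} reduces to \eqref{eq:intro}. Theorem \ref{thm:main} reduces to the following.

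\begin{theorem}[{cf.\ \cite[Theorem 7.3]{CT}}]\label{thm:Q} For $k=\Q$ and $\ell\ge5$ we have
$$\Phi_\ell(K,s)=\frac{\ell^{r_2(K)}}{\ell-1}\sum_{\gb\in\calB}A_\gb(s)\sum_{\chi\in\widehat{G_\gb}}\ \prod_{\substack{p\equiv\leg Dp\ (\mathrm{mod}\ \ell)\\ p\ne\ell}}\left(1+\frac{\om_\chi(p)}{p^s}\right)\;,$$
with the following values of $A_\gb(s)$; the modulus $(\ell)^{1/2}$ occurs only if $\ell\mid D$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|}\hline
\gb&(1)&(\ell)^{1/2}&(\ell)&(\ell)^{\ell/(\ell-1)}\\ \hline\hline
\ell\nmid D&\ell^{-2s}&0&-\ell^{-2s-1}&1/\ell\\ \hline
\ell\mid D&\ell^{-3s/2}&\ell^{-s}-\ell^{-3s/2}&-\ell^{-s-1}&1/\ell\\ \hline
\end{array}$$
\end{theorem}

\begin{proof} Here $\gr^e(\gb)=(1)$. By Theorem \ref{thm:main} and Proposition \ref{prop:gb}(2), the formula holds with $A_\gb(s)=w(b)h_\ell(n(b))/\ell$, where $\gb=\gP^b$. By the table for $m\notin\Z$, the four columns are then $x^t$, $x^2-x^3$, $-x^2/\ell$, and $1/\ell$.
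\end{proof}

\begin{example} Take $\ell=5$ and $K=\Q(\sqrt{13})$. The class number is $1$, so $S$ has order $5$ and is generated by $\eta=(3+\sqrt{13})/2$. From $\eta^6=649+180\sqrt{13}$ we get $\eta^{24}\not\equiv1\pmod{25}$, so $\eta$ is not a fifth power at the inert prime $5$. Hence \eqref{eq:intro} reads
$$\Phi_5(K,s)=\frac1{20}\left(1+\frac4{25^s}\right)\prod_{p\in\calD}\left(1+\frac4{p^s}\right)+\frac15\left(1-\frac1{25^s}\right)\prod_{p\in\calD}\left(1+\frac{\lambda_\eta(p)}{p^s}\right)\;.$$
We also get $\eta^{12}\equiv-1\pmod{59}$, so $\lambda_\eta(59)=4$ and exactly one field has conductor $59$. This agrees with the expansion in \cite[Section 9.2]{CT}, where the second product is described by the splitting of primes in an auxiliary quintic field.
\end{example}

\end{document}
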